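\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Def}[thm]{Definition}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\gln}{\mathfrak{gl}_n}
\newcommand{\ggb}{\mathfrak{o}_{2n+1}}
\newcommand{\gsp}{\mathfrak{sp}_{2n}}
\newcommand{\ggd}{\mathfrak{o}_{2n}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bt}{\bar t}
\newcommand{\bs}{\bar s}
\newcommand{\bw}{\bar w}
\newcommand{\so}{{\scriptscriptstyle\rm I}}
\newcommand{\st}{{\scriptscriptstyle\rm II}}
\newcommand{\sth}{{\scriptscriptstyle\rm III}}
\newcommand{\Tzm}{\mathfrak{T}}
\newcommand{\sL}{\mathsf{L}}
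\newcommand{\sR}{\mathsf{R}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\vn}{\varnothing}
\newcommand{\vac}{|0\rangle}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\begin{center}
{\LARGE\bf A Short Proof of the Eigenvalue Property\\[2mm]
of Bethe Vectors with Classical Symmetries}

\vspace{6mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Liashyk, Pakuliak and Ragoucy define the off-shell Bethe vectors of a generic
$\fg$-invariant model, $\fg=\gln,\ggb,\gsp,\ggd$, by two relations. Their main
theorem says that these vectors are eigenvectors of the transfer matrix when the
Bethe equations hold. We give a short proof of this theorem, with the explicit
eigenvalues, which is the same for the four series. The unwanted terms are never
computed: they vanish because the transfer matrix commutes with the zero modes.
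\end{abstract}

\section{Introduction}

In the algebraic Bethe ansatz one applies the transfer matrix to a vector that
depends on free parameters, the \textsl{off-shell} Bethe vector. The result is a
multiple of the same vector plus a number of \textsl{unwanted} terms. These terms
disappear when the parameters solve the Bethe equations, and the vector is then
called \textsl{on-shell}. For $\mathfrak{gl}_2$ this is a short computation. In
higher rank, especially with orthogonal or symplectic symmetry, it is the
laborious part of the method.

Higher rank models were first solved by the nested Bethe ansatz \cite{KR,Res}.
The projection method \cite{EKhP} later produced off-shell vectors from Drinfeld
currents. The zero modes of the monodromy matrix, applied to form factors in
\cite{PRS}, then served to deduce the action of all monodromy entries from that
of the highest (upper right) one. This was done for $\mathfrak{gl}(m|n)$ in
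\cite{HLPRS} and for $\ggb$ in \cite{LP}; see also \cite{LPR25}. Liashyk,
Pakuliak and Ragoucy \cite{LPR} took the actions of the highest entry and of the
zero modes as a definition of off-shell Bethe vectors for all classical series.
Their main theorem is that this definition implies the eigenvalue property. In
\cite{LPR-PM} they showed that the projection method gives vectors obeying the
definition.

The proof in \cite{LPR} extends the method of \cite{HLPRS,LP}, and it is the only
one we know for this theorem in all four series. It has three stages. Closed
formulas for the action of all entries are obtained by an induction whose
calculations are left to the reader. The partitions contributing to the diagonal
entries are then classified, case by case. Finally, each family of unwanted terms
is cancelled by a direct verification.

Our proof needs none of these computations. Its idea can be seen for
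$\mathfrak{gl}_2$. The zero mode kills an on-shell vector and commutes with the
transfer matrix $\mathcal T(z)$, so it kills the sum of the unwanted terms. An
unwanted term has $z$ among its Bethe parameters. Removing $z$ produces a factor
which vanishes only if $z$ solves a Bethe equation. Since $z$ is free, the
coefficient of that term is zero.

To use this idea in general, only the shape of the action formula is required.
We obtain it from the Serre relations and from one pair of exchange relations of
$\mathfrak{gl}_2$ type. The latter also settle a point not addressed in
\cite{LPR}. Commutators with zero modes lead from the highest entry only to the
irreducible $\fg$-module that it generates, and the transfer matrix lies outside
this module. In \cite{LP,LPR25} the other entries are reached by twisting the
model and comparing coefficients of the twist parameters, but the definition of
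\cite{LPR} contains no twist.

Several ingredients are borrowed. The generation of entries by zero modes comes
from the papers above. We write sums over partitions as a shuffle product of the
kind introduced in \cite{FO}; Serre relations for such products are well known
\cite{E}, and we reprove the case we need. The link between Bethe equations and
twisted shuffle commutators appears in \cite{FJMM}, and the highest weight
property of on-shell vectors goes back to \cite{FT}. The only results used
without proof are textbook facts on finite-dimensional $\fg$-modules and the
Poincar\'e--Birkhoff--Witt theorem for Yangians.

Section~\ref{s2} states the theorem and section~\ref{s3} fixes the notation. The
proof occupies section~\ref{s4}. Appendix~\ref{aA} checks some elementary
properties of the rational functions, and appendix~\ref{aB} recalls the
classical limit of the generic model.

\section{Main results}\label{s2}

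We state the result first; the notation is explained in section~\ref{s3}. The
monodromy matrix $T(z)$ has indices $n',\dots,n$, and its diagonal entries have
eigenvalues $\lambda_i(z)$ on the vacuum $\vac$. Each Bethe parameter carries a
color $a\in J$, a node of the Dynkin diagram, and $\bt^a$ is the part of color $a$
of a set $\bt$. To each color correspond a zero mode $\Tzm_a$ and a ratio
$\alpha_a$ of vacuum eigenvalues. The rational functions $\Omega$ and $\mu$ and
the set $Z(z)$ are given in section~\ref{s33}.

\begin{Def}[\cite{LPR}, Definition 2.1]\label{def}
Off-shell Bethe vectors are vectors $\BB(\bt)$ of the generic model such that
$\BB(\vn)=\vac$ and
\begin{align}
T_{n',n}(z)\,\BB(\bt)&=\lambda_n(z)\,\mu(z;\bt)\,\BB\big(\bt\cup Z(z)\big),
\label{H}\\
\Tzm_a\,\BB(\bt)&=\sum_{x\in\bt^a}
\Big(\alpha_a(x)\,\Omega(\bt\setminus x,x)-\Omega(x,\bt\setminus x)\Big)\,
\BB(\bt\setminus x),\qquad a\in J.\label{Z}
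\end{align}
\end{Def}

\begin{thm}[\cite{LPR}, Proposition 2.6]\label{main}
Let $\fg$ be $\gln$, $\ggb$, $\gsp$ or $\ggd$, with $n\ge2$. If the Bethe equations
\begin{equation}\label{BE}
\alpha_a(x)=\frac{\Omega(x,\bt\setminus x)}{\Omega(\bt\setminus x,x)},
\qquad x\in\bt^a,\quad a\in J,
\end{equation}
hold, then $\Tzm_a\,\BB(\bt)=0$ for all $a\in J$, and the transfer matrix
$\mathcal T(z)=\tr T(z)$ satisfies
\[
\mathcal T(z)\,\BB(\bt)=\tau(z;\bt)\,\BB(\bt),\qquad
\tau(z;\bt)=\sum_{i=n'}^n\lambda_i(z)\,\chi_i(z;\bt),
\]
with the functions $\chi_i$ listed in \eqref{chi1} and \eqref{chi2}.
\end{thm}

As in \cite{LPR}, the parameters are formal. We show that
$(\mathcal T(z)-\tau(z;\bt))\BB(\bt)$ is a finite combination of Bethe vectors
whose coefficients vanish under the substitution \eqref{BE}. This identity
specializes to any model with a vacuum, and to any numerical solution of
\eqref{BE}, at which its terms are defined. The uniqueness asserted in the
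definition of \cite{LPR} also follows (corollary~\ref{uniq}).

\section{Generic $\fg$-invariant model}\label{s3}

\subsection{$R$-matrix}

For $\fg=\gln$ put $\xi=n+1$ and $J=\{1,\dots,n-1\}$. Otherwise put
$J=\{0,\dots,n-1\}$ and $\kappa=n+\theta$, where
\[
\begin{array}{c|cccc}
\fg&\xi&\theta&\varphi&\mathsf r_0\\\hline
\ggb&0&-1/2&0&e_1\\
\gsp&1&1&1&2e_1\\
\ggd&1&-1&2&e_1+e_2
\end{array}
\]
The $e_i$ are orthonormal, the simple roots with $a\ge1$ are
$\mathsf r_a=e_{a+1}-e_a$, and $\fh_{ab}=(\mathsf r_a,\mathsf r_b)$. Matrix
indices run from $n'$ to $n$, where $i'=\xi-i$. Let $\epsilon_i=-1$ if $\fg=\gsp$
and $i>0$, and $\epsilon_i=1$ otherwise. Let $\nu_a=2$ if $\fg=\ggd$ and $a=0$, and
$\nu_a=1$ otherwise. With matrix units $\mathsf e_{i,j}$, set
\begin{gather*}
R(u,v)=1+\frac{c}{u-v}\sum_{i,j}\mathsf e_{i,j}\otimes\mathsf e_{j,i}
-\frac{c}{u-v+c\kappa}\sum_{i,j}\epsilon_i\epsilon_j\,
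\mathsf e_{i,j}\otimes\mathsf e_{i',j'},\\
\sE_a=\mathsf e_{a,a+\nu_a}
-\epsilon_a\epsilon_{a+\nu_a}\,\mathsf e_{(a+\nu_a)',a'}.
\end{gather*}
For $\gln$ the last term of each formula is omitted. The $\sE_a$ are simple root
vectors of $\fg$ in the vector representation $V$. The $R$-matrix commutes with
$K\otimes K$ for $K$ in the connected matrix group $G$ of $\fg$.

\subsection{$RTT$ presentation}

The algebra $\mathfrak A$ is generated by the modes of
$T(u)=1+\sum_{m\ge0}T[m](u/c)^{-m-1}$, subject to
\[
R(u,v)\,T_1(u)\,T_2(v)=T_2(v)\,T_1(u)\,R(u,v).
\]
For $\fg\ne\gln$ one also imposes $T(u-c\kappa)^{\rm t}\,T(u)=1$, where
$(M^{\rm t})_{i,j}=\epsilon_i\epsilon_jM_{j',i'}$. Put
$\Tzm_a=T_{a+\nu_a,a}[0]$. The $RTT$ relation gives
\begin{align}
[\Tzm_a,T(u)]&=T(u)\,\sE_a-\sE_a\,T(u),\label{zm}\\
[T_{i,j}(u),T_{k,l}(v)]&=\frac{c}{u-v}
\big(T_{k,j}(v)\,T_{i,l}(u)-T_{k,j}(u)\,T_{i,l}(v)\big).\label{rtt}
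\end{align}
For $\fg\ne\gln$, equation \eqref{rtt} requires $k\ne i'$ and $l\ne j'$.

The vacuum obeys $T_{i,j}(u)\vac=\delta_{i,j}\lambda_i(u)\vac$ for $i\ge j$, and
$\alpha_a=\lambda_a/\lambda_{a+\nu_a}$. In the \textsl{generic} model nothing else
is imposed. Its space $\mathcal H$ is the universal Verma module, in which the
modes of $\lambda_1,\dots,\lambda_n$ are indeterminates, and it maps to every
model with a vacuum. Its \textsl{vectors} are polynomials in the entries
$T_{i,j}(u_k)$ applied to $\vac$, with coefficients rational in the $u_k$ and the
$\lambda_i(u_k)$.

We use genericity only through the following classical limit, proved in
appendix~\ref{aB}. Let $b(u)$ be the generic element of the group $\mathfrak B$
of upper triangular $G$-valued series $1+O(u^{-1})$. If $X(u)$ is a linear
combination of the entries of $T(u)$ with constant coefficients, let $X(b(u))$ be
the same combination of the entries of $b(u)$.

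\begin{lemma}\label{symbol}
There is a map $\sigma$ from vectors to a commutative field, vanishing only on
the zero vector, such that $\sigma(X(u)\psi)=X(b(u))\,\sigma(\psi)$ whenever
$X(b(u))\ne0$.
\end{lemma}

\subsection{Rational functions}\label{s33}

Put
\[
g(u,v)=\frac{c}{u-v},\qquad h_a(u,v)=\frac{u-v}{c}+\frac{\fh_{aa}}2,\qquad
f_a=g\,h_a,
\]
and write $h$, $f$ for these functions when $\fh_{aa}=2$. A set in the place of an
argument means the product over its elements. For points $x,y$ of colors $a,b$, let
\[
\Omega(x,y)=\begin{cases}
g(x,y)/h_a(y,x),&a=b,\\
(y-x)/c-\fh_{ab},&a<b,\ \fh_{ab}\ne0,\\
(x-y)/c,&a>b,\ \fh_{ab}\ne0,\\
1,&\fh_{ab}=0,
\end{cases}
\]
except that $\Omega(x,y)=f_0(x,y)$ for $\fg=\ggb$ and $a=b=0$.

For $\gln$ let $\mu(z;\bt)=m(z;\bt)=h(\bt^1,z)\,h(z,\bt^{n-1})$. Otherwise let
$z_s=z-c(s+\theta)$ and $\mu=-\kappa\,m$, where
\[
m(z;\bt)=\frac{h(z,\bt^{n-1})}{g(z_n,\bt^{n-1})}\times
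\begin{cases}
g(z_1,\bt^0)/h(z,\bt^0),&\fg=\ggb,\\
(-1)^{|\bt^0|}\,h(\bt^1,z),&\fg=\gsp,\\
(-1)^{|\bt^0|+|\bt^1|},&\fg=\ggd.
\end{cases}
\]
For $\mathfrak o_4$ the set $\bt^{n-1}$ here means $\bt^0\cup\bt^1$, as in
\cite[appendix A]{LPR}.

Write $x^{(a)}$ for the point $x$ with color $a$. The \textsl{string} $Z=Z(z)$ is
the following set, which we equip with an order:
\begin{equation}\label{string}
\begin{aligned}
&z^{(1)}\prec\dots\prec z^{(n-1)},&&\fg=\gln,\\
&z_{n-1}^{(n-1)}\prec\dots\prec z_\varphi^{(\varphi)}\prec
z^{(0)}\prec z^{(1)}\prec\dots\prec z^{(n-1)},\qquad&&\fg\ne\gln.
\end{aligned}
\end{equation}
For $\ggd$, however, $z^{(0)}$ and $z^{(1)}$ are declared incomparable. Each color
occurs at most twice in $Z$.

A \textsl{segment} is a subset of $Z$ containing all points that lie between two
of its points. The initial (downward closed) segments $Z_i$ are labeled by the
matrix indices: $Z_{n'}=\vn$, $Z_n=Z$, and $(\sE_a)_{i,k}\ne0$ exactly when $Z_k$
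is $Z_i$ with a point of color $a$ added. Put $Z^i=Z\setminus Z_i$. An initial
segment is determined by its \textsl{content}, the number of its points of each
color.

A set is \textsl{admissible} if it is a union of segments of strings
$Z(x_1),\dots,Z(x_k)$, one from each, with independent variables $x_i$. Sets of
free Bethe parameters are admissible. A partition of an admissible set into an
ordered list of blocks is \textsl{monotone} if, whenever $p\prec q$, the block of
$p$ does not come after that of $q$. The blocks are then admissible.

Finally, let $\rho^-_z(x)=1/f(x,p)$ if $Z(z)$ has a minimal point $p$ of the color
of $x$, and $\rho_z^-(x)=1$ otherwise. Likewise $\rho^+_z(x)=1/f(p,x)$ if $Z(z)$
has a maximal point $p$ of that color, and $\rho^+_z(x)=1$ otherwise. Both
functions are finite on $Z(z)$. The next lemma is checked in appendix~\ref{aA}.

\begin{lemma}\label{rat}
{\rm(i)} For a partition $(\bt_1,\dots,\bt_r)$ of an admissible set, the product
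$\prod_{k<l}\Omega(\bt_k,\bt_l)$, taken as a limit along a generic line, is finite.
It is non-zero exactly when the partition is monotone.

{\rm(ii)} If $x$ does not involve $z$, then
$m(z;x)\,\Omega(x,Z)\,\rho^-_z(x)=m(z;x)\,\Omega(Z,x)\,\rho^+_z(x)=1$.
\end{lemma}

Relation \eqref{H} evaluates $\BB$ on sets containing a string. In \cite{LPR},
relation \eqref{Z} is applied to such sets and terms with vanishing coefficient
are dropped. We read definition~\ref{def} in the same way: $\bt$ is any admissible
set, not involving $z$ in \eqref{H}, and only monotone partitions contribute
to \eqref{Z}.

\section{The Bethe vectors for the classical series}\label{s4}

\subsection{The defining relations as operators on functions}

For functions $F_1,F_2$ on admissible sets, define the associative product
\[
(F_1*F_2)(\bt)=\sum_{\text{monotone}}
\Omega(\bt_\so,\bt_\st)\,F_1(\bt_\so)\,F_2(\bt_\st).
\]
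We regard a function of one parameter of color $a$ as a function on sets,
supported on the singletons of that color. Examples of such \textsl{one-point}
functions are $\alpha_a$ and the constant $1_a$. By lemma~\ref{rat}(i), identities
between products of rational one-point functions can be checked at free
parameters. Multiplication by $\alpha(\bt)=\prod_a\alpha_a(\bt^a)$ respects the
product and sends $1_a$ to $\alpha_a$. Put
\[
\sL_aF=1_a*F,\qquad \sR_aF=F*\alpha_a,\qquad
(S(z)F)(\bt)=\lambda_n(z)\,\mu(z;\bt)\,F\big(\bt\cup Z(z)\big).
\]
An operator with argument $z$ is always evaluated on sets that do not involve $z$.
With $C=T_{n',n}$, the defining relations become
\begin{equation}\label{def2}
C(z)\,\BB=S(z)\,\BB,\qquad \Tzm_a\,\BB=(\sR_a-\sL_a)\,\BB.
\end{equation}
In the rest of this subsection, the values of $\alpha_a$ and $\lambda_n$ can be
arbitrary commuting quantities.

\begin{lemma}\label{ops}
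{\rm(i)} For a one-point function $\phi$ that is finite on $Z(z)$,
\[
\phi*(S(z)F)=S(z)\big((\rho^-_z\phi)*F\big),\qquad
(S(z)F)*\phi=S(z)\big(F*(\rho^+_z\phi)\big).
\]

{\rm(ii)} $S(u)S(v)=S(v)S(u)$.

{\rm(iii)} The $\sL_a$ obey the Serre relations of $\fg$, so do the $\sR_a$, and
$[\sL_a,\sR_b]=0$.
\end{lemma}

\begin{proof}
(i) The right side of the first identity is a sum over the minimal points $x$ of
$\bt\cup Z$. Those in $Z$ contribute nothing, since $\rho^-_z$ vanishes at them.
Those in $\bt$ give the left side by lemma~\ref{rat}(ii). The second identity
follows in the same way from the maximal points.

(ii) We need $m(v;Z(u))=m(u;Z(v))$. Multiply by $\Omega(Z(u),Z(v))$. By
lemma~\ref{rat}(ii), both sides become $f(u,v)$ for $\gln$, and
$f(u,v)f(u,v_{n-1})$ otherwise.

(iii) Left and right multiplications commute, so it remains to prove the Serre
relations for the functions $1_a$. They are clear if $\fh_{ab}=0$. For adjacent
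$a,b$, consider the sets made of $k$ points $\bar x$ of color $a$ and one point
$y$ of color $b$. Let $K_k$ be supported on these sets and equal there to the
symmetric function $\prod_{i<j}\Omega(x_i,x_j)/f_a(x_i,x_j)$. Then $K_0=1_b$ and,
with $\bar x_i=\bar x\setminus x_i$,
\[
1_a*K_{k-1}-K_{k-1}*1_a=K_k\sum_{i=1}^k
\Big(\Omega(x_i,y)f_a(x_i,\bar x_i)-\Omega(y,x_i)f_a(\bar x_i,x_i)\Big).
\]
Expand the partial fraction decomposition of $f_a(w,\bar x)$ at $w=\infty$. It gives
\[
\sum_if_a(x_i,\bar x_i)=k,\qquad
\sum_ix_if_a(x_i,\bar x_i)=\sum_ix_i+\tfrac14\,c\,\fh_{aa}\,k(k-1),
\]
and the same with $c\to-c$ for $f_a(\bar x_i,x_i)$. Hence the sum multiplying
$K_k$ is the constant $\pm k\big(\fh_{ab}+(k-1)\fh_{aa}/2\big)$. It vanishes at
$k=1-2\fh_{ab}/\fh_{aa}$, which is the Serre relation.
\end{proof}

Let $\cW$ be the vector space with basis the symbols $T_{i,j}$. Define operators
on it by $\ell_aT_{i,j}=(\sE_aT)_{i,j}$ and $r_aT_{i,j}=(T\sE_a)_{i,j}$.

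\begin{prop}\label{hat}
There is a linear map $X\mapsto\wh X(z)$ from $\cW$ to operators on functions
such that $\wh C=S$ and
\begin{equation}\label{equiv}
[\wh X,\sL_a]=\wh{\ell_aX},\qquad[\wh X,\sR_a]=\wh{r_aX}.
\end{equation}
It has the form
\begin{equation}\label{shape}
\wh T_{i,j}(z)\,F=S(z)\big(U_i*F*\alpha V_j\big).
\end{equation}
Here $U_i$ and $V_j$ do not involve $\alpha$, and are supported on the sets with
the content of $Z_i$ and of $Z^j$ respectively.
\end{prop}

\begin{proof}
The space $\cW\simeq V^*\otimes V$ is an irreducible $\fg\oplus\fg$-module with
extreme vector $C$. We use the standard presentation of such modules
\cite[\S18.3, \S21.4]{Hum}. It says that $\cW$ is the universal space generated by
$C$ under two mutually commuting families $\ell_a$ and $r_a$, each obeying the
Serre relations, subject to
\[
\ell_a^{\,k_a^-+1}C=0,\qquad r_a^{\,k_a^++1}C=0.
\]
The Dynkin labels $k_a^-,k_a^+\in\{0,1\}$ count the minimal and the maximal points
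of color $a$ in $Z$. By lemma~\ref{ops}(iii), it suffices to check these last
relations for $S$ and the commutators in \eqref{equiv}.

Put $\rho=\rho_z^-1_a$. By lemma~\ref{ops}(i),
$[S,\sL_a]F=S((1_a-\rho)*F)$, which is zero if $k_a^-=0$. If $k^-_a=1$, then
$\fh_{aa}=2$ and
\[
[[S,\sL_a],\sL_a]F=S\big((1_a*1_a-2\,\rho*1_a+\rho*\rho)*F\big)=0,
\]
because $f(x,y)+f(y,x)=2$ and $\rho(x)f(x,y)+\rho(y)f(y,x)=1+\rho(x)\rho(y)$. For
$\sR_a$ the function $\alpha$ factors out, and one uses the same identities with
$c\to-c$.

Every $T_{i,j}$ is a multiple of a word in the $\ell_a$ and $r_a$ applied to $C$.
The colors in these two families are those of $Z_i$ and $Z^j$. By
lemma~\ref{ops}(i), the commutators with $\sL_a$ and $\sR_a$ preserve the form
\eqref{shape}. They act by $U\mapsto U*1_a-(\rho^-_z1_a)*U$ and
$V\mapsto1_a*V-V*(\rho^+_z1_a)$ respectively.
\end{proof}

\subsection{Action of the monodromy entries on off-shell Bethe vectors}

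To identify $T$ with $\wh T$ on Bethe vectors, we need one pair of relations that
they share.

\begin{lemma}\label{exch}
For $X=r_aC$ with the upper sign, and for $X=\ell_aC$ with the lower sign,
\begin{align}
[C(v),X(u)]&=\pm g(u,v)\big(X(u)C(v)-X(v)C(u)\big),\label{ex1}\\
[\wh X(u),S(v)]&=\pm g(u,v)\big(S(v)\wh X(u)-S(u)\wh X(v)\big).\label{ex2}
\end{align}
\end{lemma}

\begin{proof}
We may assume $X\neq0$. Then \eqref{ex1} is a case of \eqref{rtt}. For $X=r_aC$,
put $\phi_u=(1-\rho^+_u)1_a$, so that $\phi_u(x)=1/h(u,x)$. By lemma~\ref{ops},
\[
S(v)\wh X(u)F=S(u)S(v)(F*\alpha\phi_u),\qquad
[\wh X(u),S(v)]F=-S(u)S(v)(F*\alpha\phi_u\phi_v).
\]
So \eqref{ex2} is the identity $-\phi_u\phi_v=g(u,v)(\phi_u-\phi_v)$. For
$X=\ell_aC$ one multiplies $F$ on the left by $\phi_u(x)=1/h(x,p)$, where $p$ is
the minimal point of color $a$ in $Z(u)$. The identity then holds with the
opposite sign.
\end{proof}

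\begin{prop}\label{action}
Off-shell Bethe vectors satisfy $T_{i,j}(z)\,\BB=\wh T_{i,j}(z)\,\BB$ for all $i,j$.
\end{prop}

\begin{proof}
For $X\in\cW$ put $\Delta_X(u)=X(u)\BB-\wh X(u)\BB$, and let
$\cD_a=\Tzm_a-\sR_a+\sL_a$. By \eqref{def2}, $\Delta_C=0$ and $\cD_a\BB=0$. The
algebra $\mathfrak A$ acts on the values of a function, while $\sL_a$, $\sR_a$ and
$\wh X$ act on its argument, so the two actions commute. Together with \eqref{zm}
and \eqref{equiv}, this gives
\begin{gather}
\cD_a\Delta_X=\Delta_{(r_a-\ell_a)X},\label{D}\\
X(u)Y(v)\BB-\wh Y(v)\wh X(u)\BB=X(u)\Delta_Y(v)+\wh Y(v)\Delta_X(u).\label{prod}
\end{gather}
Apply \eqref{ex1} and \eqref{ex2} to $\BB$ and subtract. By \eqref{prod}, the
function $\Delta=\Delta_X$ satisfies
\begin{equation}\label{err}
C(v)\Delta(u)-S(v)\Delta(u)=\pm g(u,v)\big(S(v)\Delta(u)-S(u)\Delta(v)\big),
\end{equation}
with the upper sign for $X=r_aC$ and the lower sign for $X=\ell_aC$.

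\smallskip
\textsl{Step 1. If $\Delta$ satisfies \eqref{err} with both signs, and
$\cD_a\Delta=0$ for the color $a$ of a maximal point of $Z$, then $\Delta=0$.}
Both sides of \eqref{err} vanish, so $C(v)\Delta(u)=C(u)\Delta(v)$. Applying
$\cD_a$ gives $Y(v)\Delta(u)=Y(u)\Delta(v)$, where
$Y=(r_a-\ell_a)C=T_{n',a}-\ell_aC$.

The ratio $Y(b(u))/C(b(u))$ depends on $u$, and in particular is non-zero. Indeed,
the first row of $b(u)$ has no zero entry, and $\ell_aC$ involves only the last
column. Replace $b(u)$ by $b(u)d(u)$ with $d\in\mathfrak B$ diagonal. This
multiplies the term $b_{n',a}/b_{n',n}$ of the ratio by the arbitrary series
$d_a(u)/d_n(u)=1+O(u^{-1})$ and leaves the other term unchanged.

But if $\Delta\ne0$, lemma~\ref{symbol} applied to our two equalities gives
$Y(b(u))/C(b(u))=Y(b(v))/C(b(v))$. Hence $\Delta=0$.

\smallskip
\textsl{Step 2. The traceless part.}
Let $\cW_0\subset\cW$ be spanned by the off-diagonal entries and the differences
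of diagonal ones. It is the sum of the non-trivial irreducible components of $\cW$
under the diagonal action of $\fg$. Each component is generated from its extreme
vector by the operators $r_b-\ell_b$. By \eqref{D}, $\Delta_X$ vanishes on a
component once it vanishes on the extreme vector.

For $\gln$ the only such vector is $C$. Otherwise $\cW\simeq S^2V\oplus\Lambda^2V$,
and the extreme vectors in $\cW_0$ are $C$ and $(r_a+\ell_a)C$ with $a=n-1$ (for
$\mathfrak o_4$, with $a=0,1$). By \eqref{D} we have
$\Delta_{r_aC}=\Delta_{\ell_aC}$, so this function $\Delta$ satisfies \eqref{err}
with both signs. Moreover $2\cD_a\Delta=\Delta_{(r_a^2-\ell_a^2)C}=0$. Step~1 gives
$\Delta=0$. Thus $\Delta_X=0$ for all $X\in\cW_0$.

\smallskip
\textsl{Step 3. The trace.}
Now $\Delta_{T_{i,j}}=\delta_{i,j}\Delta$ for a single function $\Delta$, and
$\cD_a\Delta=0$ for all $a$. We may apply any word in the $r_b$ or the $\ell_b$,
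acting as derivations, to \eqref{ex1} and \eqref{ex2}. For \eqref{ex1} this holds
because $T\mapsto TK$ and $T\mapsto KT$, with $K\in G$, preserve the $RTT$
relation. For \eqref{ex2} it follows from \eqref{equiv}.

Take $X=r_{n-1}C$ and a word in the $r_b$ sending it to a non-zero multiple of
$T_{n',n'}$. The resulting relations are \eqref{ex1} and \eqref{ex2} for
$X=T_{n',n'}$ with the upper sign, plus the terms in which part of the word acts
on $C$. These extra terms are products of two off-diagonal entries, so they cancel
in the subtraction, by \eqref{prod} and step~2. Hence $\Delta$ satisfies
\eqref{err} with the upper sign. Moving down the last column to $T_{n,n}$ with the
$\ell_b$ gives the lower sign in the same way. By step~1, $\Delta=0$.
\end{proof}

\subsection{Eigenvalue property of on-shell Bethe vectors}

The functions in theorem~\ref{main} are, for $1\le i\le n$ and with $\bt^a=\vn$
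for $a\notin J$,
\begin{equation}\label{chi1}
\chi_i=f(\bt^i,z)\,f(z,\bt^{i-1}),\qquad\text{and, if }\fg\ne\gln,\quad
\chi_{i'}=f(\bt^{i-1},z_{i-1})\,f(z_i,\bt^i),
\end{equation}
with the following additions and replacements:
\begin{equation}\label{chi2}
\begin{aligned}
\ggb:\quad&\chi_0=f(\bt^0,z_0)f(z,\bt^0);\\
\gsp:\quad&\chi_1=f(\bt^1,z)f_0(z,\bt^0),\qquad\chi_0=f_0(\bt^0,z)f(z_1,\bt^1);\\
\ggd:\quad&\chi_2=f(\bt^2,z)f(z,\bt^1)f(z,\bt^0),\qquad
\chi_0=f(\bt^0,z)f(z,\bt^1),\\
&\chi_{-1}=f(\bt^0,z)f(\bt^1,z)f(z_2,\bt^2).
\end{aligned}
\end{equation}

\begin{proof}[Proof of theorem~\ref{main}]
The Bethe equations say that
\begin{equation}\label{BE2}
\big((\sR_a-\sL_a)F\big)(\bt)=0\qquad\text{for every function $F$ and every $a\in J$.}
\end{equation}
Taking $F=\BB$ gives $\Tzm_a\BB(\bt)=0$.

By proposition~\ref{action}, $\mathcal T(z)\BB=\tr\wh T(z)\BB$. By \eqref{shape},
$(\wh T_{i,i}(z)F)(\bt)$ is a sum over the monotone partitions
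$(\bw_\so,\bw_\st,\bw_\sth)$ of $\bt\cup Z$ in which $\bw_\st$ has the content
of $\bt$. Each term is $F(\bw_\st)\,\alpha(\bw_\sth)$ times a factor not involving
$\alpha$. Therefore
\begin{equation}\label{exp}
\big(\tr\wh T(z)F\big)(\bt)=A_0\,F(\bt)+\sum_{\bs,W}A(\bs,W)\,F(\bs\cup W),
\end{equation}
where $\bs\subset\bt$ and $W$ runs over the non-empty segments of $Z$.

\smallskip
\textsl{The unwanted terms.}
Proposition~\ref{hat} holds for arbitrary values of $\alpha$. We give $\alpha$ the
values \eqref{BE} on $\bt$, and treat the $\alpha(p)$, $p\in Z$, as indeterminates.
The polynomial $A(\bs,W)$ does not contain $\alpha(p)$ if $p\in W$. It is divisible
by $\alpha(p)$ if $p\notin W$ lies after some point of $W$, since then
$p\in\bw_\sth$.

By \eqref{equiv}, $\tr\wh T(z)$ commutes with $\sR_a-\sL_a$. Replace $F$ by
$(\sR_a-\sL_a)F$ in \eqref{exp} and use \eqref{BE2} on both sides. We obtain
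\begin{equation}\label{key}
\sum_{\bs,W}A(\bs,W)\,\big((\sR_a-\sL_a)F\big)(\bs\cup W)=0
\qquad\text{for all $F$ and $a$.}
\end{equation}
Suppose that some $A(\bs,W)$ is non-zero. Choose such a pair with $W$ shortest,
and among these with the largest sum of positions in the list \eqref{string}. Let
$p$ be a minimal point of $W$ and $a$ its color. In \eqref{key} take for $F$ the
indicator function of the set $\bs\cup(W\setminus p)$.

Only sets obtained from this one by adding a point of color $a$ can contribute.
The added point is not in $\bt$, because $W$ is shortest. So it is $p$, or possibly
the other point $q\in Z$ of color $a$, giving a segment $W'=(W\setminus p)\cup q$.
If $q\succ p$, then $A(\bs,W')=0$ by the choice of $W$. If $q\prec p$, then
$A(\bs,W')$ is divisible by $\alpha(p)$. Setting $\alpha(p)=0$ in \eqref{key}
therefore leaves
\[
A(\bs,W)\ \Omega\big(p,\bs\cup(W\setminus p)\big)=0.
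\]
The second factor is non-zero by lemma~\ref{rat}(i), a contradiction. Thus all the
$A(\bs,W)$ vanish.

\smallskip
\textsl{The wanted term.}
We return to the true values of $\alpha(p)$. In $\wh T_{i,i}(z)$, the condition
$\bw_\st=\bt$ forces $\bw_\so=Z_i$ and $\bw_\sth=Z^i$. So the coefficient of
$F(\bt)$ is
\[
\chi_i(z;\bt)=m(z;\bt)\,\Omega(Z_i,\bt)\,\Omega(\bt,Z^i)
\]
times a factor independent of $\bt$. Proposition~\ref{action} at $\bt=\vn$ shows
that this factor is $\lambda_i(z)$. Hence $A_0=\sum_i\lambda_i(z)\chi_i(z;\bt)$.

It remains to write $\chi_i$ explicitly. By lemma~\ref{rat}(ii),
$\chi_n=1/\rho^+_z(\bt)$. If $Z_k=Z_i\cup p$ with $p$ of color $a$, then
\[
\frac{\chi_k}{\chi_i}=\frac{\Omega(p,\bt)}{\Omega(\bt,p)}
=\frac{f_a(p,\bt^a)}{f_a(\bt^a,p)}\
\frac{\prod_{b>a}f(\bt^b,p)}{\prod_{b<a}f(p,\bt^b)}.
\]
Here $b$ runs over the neighbors of $a$, and $f$ is replaced by $f_0$ for the pair
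of colors $\{0,1\}$ of $\gsp$. These ratios telescope to \eqref{chi1} and
\eqref{chi2}. One uses $f(p-c,x)f(x,p)=1$, together with
$f_0(p,x)/f_0(x,p)=f(p-c/2,x)$ for $\ggb$ and $f_0(p,x)=f(p,x)f(p+c,x)$ for $\gsp$.
\end{proof}

\begin{cor}\label{uniq}
At most one family of vectors obeys definition~\ref{def}.
\end{cor}

\begin{proof}
Let $D$ be the difference of two such families, and suppose that it vanishes on
sets with fewer than $k$ elements, $k\ge1$. Write an admissible set with $k$
elements as $\bt\cup W$, where $W=Z_j\setminus Z_i$ is a non-empty segment,
$Z_i\subset Z_j$, and $\bt$ does not involve $z$. Then
$(\wh T_{i,j}(z)D)(\bt)=T_{i,j}(z)D(\bt)=0$. By \eqref{shape}, the left side is a
multiple of $D(\bt\cup W)$ plus values of $D$ on $k$-element sets containing longer
segments. The multiple is non-zero, because $U_l(Z_l)V_l(Z^l)$ is a factor of the
vacuum coefficient $\lambda_l(z)\ne0$ for every $l$. Descending induction on $|W|$
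gives $D(\bt\cup W)=0$.
\end{proof}

\section{Conclusion and discussion}

The eigenvalue property uses only two features of the action formula: its terms
are labeled by monotone partitions, and $\alpha$ is attached to the last block.
The functions $U_i$ and $V_j$ were never evaluated. Their closed forms, the
explicit recurrence relations and the coproduct formula are further statements of
\cite{LPR}, which are neither used nor reproved here.

The relations \eqref{H} and \eqref{Z} were imposed in the generic model, which is
the setting of \cite{LPR,LPR-PM}. Imposing them in a single representation would
not be enough. An $\mathfrak o_4$ monodromy can be built, up to a scalar factor, as
the tensor product of two $\mathfrak{gl}_2$ monodromies \cite{AMR}. Take the second
one trivial, and for the first take three spins $1/2$ with generic inhomogeneities.
Then $T_{n',n}(z)=0$, so any $\fg$-endomorphism fixing $\vac$ maps solutions of
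\eqref{H} and \eqref{Z} to solutions. One such endomorphism exchanges the two
on-shell vectors with one Bethe parameter, and their eigenvalues are different.

\appendix

\section{Properties of the rational functions}\label{aA}

We prove lemma~\ref{rat}.

(i) Factors between different strings are finite and non-zero, so consider one
segment. For two points of the same color $s$, put $\beta=s+\theta$. Then
\[
\Omega(z_s,z)=-\frac1{\beta(1+\beta)},\qquad\Omega(z,z_s)=\frac1{\beta(1-\beta)},
\qquad\beta\ge\tfrac12,
\]
except for color $0$ of $\ggb$, where the two values are $2$ and $0$. For
$p\prec q$ of adjacent colors $a,b$, we have $\Omega(p,q)\ge1/2$ if $a<b$, and
$\Omega(p,q)=(p-q)/c\ne0$ if $a>b$. So a monotone partition gives a finite non-zero
product.

If $q$ immediately follows $p$, then $\Omega(q,p)=0$ by the definitions. Every
non-monotone partition contains such a factor. The only possible pole is the
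simple pole of $\Omega(z^{(2)},z_2^{(2)})$ for $\ggd$, where $\beta=1$. It occurs
when the block of $z^{(2)}$ precedes that of $z_2^{(2)}$. In that case each of
$z^{(0)}$ and $z^{(1)}$ lies in a block after that of $z^{(2)}$ or before that of
$z^{(2)}_2$. This gives two zeros, so the product still tends to zero.

(ii) Let $x$ have color $a$, and put $y=(x-z)/c$ and $\eta=(x-z_a)/c$. Away from
the ends of the Dynkin diagram, the points of $Z$ contribute the following factors:
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|ccc|ccc}
&\multicolumn{3}{c|}{\text{to }\Omega(x,Z)}&\multicolumn{3}{c}{\text{to }\Omega(Z,x)}\\
\text{color}&a-1&a&a+1&a-1&a&a+1\\\hline
\text{points }z&y&\frac1{y(1-y)}&1-y&1+y&\frac{-1}{y(1+y)}&-y\\
\text{points }z_s&\eta-1&\frac1{\eta(1-\eta)}&-\eta&\eta&\frac{-1}{\eta(1+\eta)}&-1-\eta
\end{array}
\]
The second row is absent for $\gln$. Each triple has product $1$. The changes at
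the ends of the diagram are as follows.
\begin{itemize}
\item For $a=n-1$ the columns $a+1$ are missing. The function $m$ supplies $1-y$
for $\gln$, which leaves $1$ and $f(z,x)$. Otherwise it supplies $(1-y)(-1-\eta)$,
which leaves $f(x,z_{n-1})$ and $f(z,x)$.
\item For $\gln$ and $a=1$ the columns $a-1$ are missing. The function $m$
supplies $1+y$, which leaves $f(x,z)$ and $1$.
\item For $\ggb$ and $a=0$, both products equal $(y-1)(y+\frac12)=1/m(z;x)$.
\item For $\gsp$ and $a=0$, both products equal $-1=m(z;x)$. For $a=1$, color $0$
contributes $y$ and $y+2$ instead of $y(y+1)$ and $(y+1)(y+2)$, and $m$ supplies
the missing $y+1$.
\item For $\ggd$ with $n\ge3$ and $a=0,1$, both products equal $-1=m(z;x)$. For
$a=2$, the points $z^{(0)}$ and $z^{(1)}$ fill the columns $a-1$, since $z_1=z$.
For $\mathfrak o_4$ each color behaves as in $\mathfrak{gl}_2$.
\end{itemize}
In every case the results are $1/\rho^-_z(x)$ and $1/\rho^+_z(x)$.\qed

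\section{Classical limit of the generic model}\label{aB}

We prove lemma~\ref{symbol}. Filter $\mathfrak A$ by $\deg T_{i,j}[m]=m+1$. Take as
generators the modes of all $T_{i,j}$ for $\gln$, of those with $j>i'$ in the
orthogonal case, and of those with $j\ge i'$ in the symplectic case. The
Poincar\'e--Birkhoff--Witt theorem says that the ordered monomials in these
generators, for any ordering, form a basis of $\mathfrak A$, and that
$\gr\mathfrak A$ is the polynomial ring in them; see \cite[\S1.4]{Mol} and
\cite[Corollary 3.7 and Remark 3.8]{AMR}.

Put the upper triangular generators first, then the diagonal ones, then the lower
ones. Let $\mathcal I$ be the span of the ordered monomials containing a lower
generator. An element whose weight is not a sum of weights of upper generators
lies in $\mathcal I$. This applies to all modes of $T_{i,j}$ with $i>j$.

Moreover, $xy\in\mathcal I$ for every $x\in\mathfrak A$ and every non-empty product
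$y$ of lower generators, by induction on $\deg x+\deg y$. Indeed, expand $x$ in
the basis, absorb the lower factors into $y$, and order $y$. The ordering changes
$y$ by an element of the same weight and of smaller degree, to which the induction
applies.

Thus $\mathcal I$ is the left ideal generated by the lower entries, and
$\mathcal H=\mathfrak A/\mathcal I$, with $\lambda_i(u)$ acting as right
multiplication by $T_{i,i}(u)$. The ring $\gr\mathcal H$ is the polynomial ring in
the upper and diagonal generators. The image of $T(u)$ in it is upper triangular
and $G$-valued, and these generators are free coordinates on $\mathfrak B$. Hence
$\gr\mathcal H=\CC[\mathfrak B]$, and $T_{i,j}(u)$ and $\lambda_i(u)$ act on it as
multiplication by $b_{i,j}(u)$ and $b_{i,i}(u)$.

Give degree one to every spectral variable. The series $T_{i,j}(u)$ and
$\lambda_i(u)$, with or without shifts, then have degree at most zero. So every
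vector, and every specialization of one, is a quotient of two Laurent series of
bounded degree in the inverse variables. The numerator has coefficients in
$\mathcal H$ and the denominator is scalar. Define $\sigma$ as the quotient of
their parts of top degree. These parts are Laurent series over
$\CC[\mathfrak B]$, which form an integral domain. Hence $\sigma$ is well defined
and has the stated properties.\qed

\end{document}
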